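\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{\Large\bf Exact bounds on the RG flow of the two-component $\phi^4$
theory with a cubic perturbation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-component $\phi^4$ model with a $\mathbb{D}_4$ invariant
perturbation on the simple cubic lattice. Beyond the line on which the two
components decouple, the RG flow is believed to run away towards a first order
transition. So far this rests on approximate RG calculations and simulations.
We prove lower bounds on phenomenological couplings that trace this flow. They
hold for every lattice size, every temperature and all couplings beyond the
line. They become equalities at both ends of the flow, at the decoupled Ising
point and at phase coexistence. In particular, the susceptibility of
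$\phi_0^2-\phi_1^2$ is smaller than $1/g$, where $g$ is the distance from the
line. Hence the RG exponent of this field cannot exceed $3/2$. This rules out
the $O(2)$ invariant, the decoupled Ising and the Gaussian fixed point for all
$g>0$. The bounds extend to $N$ components and to the Ashkin-Teller model. We do
not improve the estimate of $Y_4$, and we do not exclude a continuous transition
in an unknown universality class.
\end{abstract}

\maketitle

\section{Introduction}
The two-component $\phi^4$ theory with cubic anisotropy shows both an emergent
$O(2)$ symmetry and a fluctuation induced first order transition. Its
renormalization group (RG) flow has been computed perturbatively since the 1970s
\cite{Aha73,Rudnick}, by now to six loops \cite{Carmona,epsilon6}, and with the
functional RG \cite{Tetradis}. The theory serves as a model of weak first order
transitions in the early universe \cite{ArYa}. It also describes part of the
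phase diagram of the Ashkin-Teller model \cite{Ditzian,ArZh}.

Hasenbusch \cite{Has25} traced the flow in three dimensions by Monte Carlo
simulations and finite size scaling (FSS). Two branches leave the decoupled
Ising (DI) fixed point. One ends at the $O(2)$ invariant fixed point, where he
found $Y_4=-0.1118(10)$ and later $Y_4=-0.11203(34)$ \cite{HasQ}. On the other
branch the flow is seen to run away. There he studied first order transitions
directly up to a correlation length of about $26$, and reached weaker ones by
matching finite size data.

The second branch is our subject. It is hard to settle numerically, because
halving the distance from the decoupled line multiplies the relevant length
scale by about $53$. Simulations also cover only selected couplings. They leave
open whether other trajectories end at one of the fixed points, or whether the
first order region ends at a tricritical point. Such points do appear in
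approximate phase diagrams of the Ashkin-Teller model \cite{Ditzian,Berker}.

Here we replace this part of the evidence by exact inequalities. They bound the
cubic cumulant $U_C$ of Ref.~\cite{Has25} and the correlation between the
energies of the two components. They have no unknown constants and need no
small parameter. FSS enters only when we translate them into statements on
fixed points.

Two limitations should be stated at the outset. We obtain no new value of
$Y_4$; the estimate of Ref.~\cite{HasQ} remains the most precise that we know
of. And we do not prove that the transition is of first order. We show that on
this branch none of the known fixed points of the theory can govern it.

The paper is arranged as follows. Section \ref{Model} fixes the notation and
Sec.~\ref{picture} recalls the expected flow. The inequalities are stated and
proved in Sec.~\ref{theory} and applied to the flow in Sec.~\ref{consequences}.
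First order transitions are treated in Sec.~\ref{FirstOrder}. In
Sec.~\ref{summary} we summarize and compare with earlier work. The appendices
cover general $N$ and the Ashkin-Teller model.

\section{The model and observables}
\label{Model}
We use the reduced Hamiltonian of Ref.~\cite{Has25},
\begin{equation}
\label{Hamiltonian}
{\cal H}=-\beta\sum_{<xy>}\vec\phi_x\cdot\vec\phi_y
+\sum_x\left[\vec\phi_x^{\,2}+\lambda(\vec\phi_x^{\,2}-1)^2
+\mu\left(\phi_{x,0}^4+\phi_{x,1}^4-\frac34(\vec\phi_x^{\,2})^2\right)\right],
\end{equation}
on a periodic simple cubic lattice with $V=L^3$ sites. A rotation of the field
by $\pi/4$ reverses the sign of $\mu$, so we take $\mu\ge0$. We assume
$\mu<4\lambda$, which makes all moments finite.

\subsection{Decoupled model}
The distance from the decoupled line $\mu=4\lambda/3$ is measured by
\begin{equation}
g=\frac32\mu-2\lambda\;.
\end{equation}
The condition $\mu<4\lambda$ reads $g<\mu$. We call $0<g<\mu$ the region
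\emph{beyond the decoupled line}. Let $\phi_a$ be the configuration of the
component $a$. Collecting the quartic terms gives
\begin{equation}
\label{weight}
e^{-{\cal H}}\propto\nu(\phi_0)\,\nu(\phi_1)\,
\exp\Big(\frac g2\sum_x\rho_x^2\Big)\;,\qquad
\rho_x=\phi_{x,0}^2+\phi_{x,1}^2\;,
\end{equation}
with the one-component weight
\begin{equation}
\nu(\varphi)=\exp\Big(\beta\sum_{<xy>}\varphi_x\varphi_y
-\sum_x\left[(1-2\lambda)\varphi_x^2+\mu\varphi_x^4\right]\Big)\;.
\end{equation}

\subsection{The observables}
We write $\langle P;Q\rangle=\langle PQ\rangle-\langle P\rangle\langle Q\rangle$.
The magnetization is $\vec m=V^{-1}\sum_x\vec\phi_x$. The Binder cumulant and
the cubic cumulant are
\begin{equation}
U_4=\frac{\langle(\vec m^2)^2\rangle}{\langle\vec m^2\rangle^2}\;,\qquad
U_C=\frac{\langle m_0^4+m_1^4-\frac34(\vec m^2)^2\rangle}
{\langle\vec m^2\rangle^2}\;.
\end{equation}
The energy-like observables are
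\begin{equation}
X_a=\sum_x\phi_{x,a}^2\;,\qquad S=X_0+X_1\;,\qquad A=X_0-X_1\;.
\end{equation}
Adding $tS+hA$ to ${\cal H}$ changes the temperature through $t$ and makes the
mass term anisotropic through $h$. At $t=h=0$ we define the specific heat, its
antisymmetric counterpart, and two slopes:
\begin{equation}
C_S=\frac{\langle S;S\rangle}{V}\;,\quad
C_A=\frac{\langle A;A\rangle}{V}\;,\quad
s_S=\frac{\langle m_0^2;S\rangle}{\langle m_0^2\rangle}\;,\quad
s_A=\frac{\langle m_0^2;A\rangle}{\langle m_0^2\rangle}\;.
\end{equation}
Thus $s_S$ and $s_A$ are minus the derivatives of $\ln\langle m_0^2\rangle$ with
respect to $t$ and $h$. Both $C_S$ and $C_A$ are strictly positive.

\subsection{Dimensionless quantities that vanish for the decoupled system}
We follow the flow with two phenomenological couplings,
\begin{equation}
\label{defD}
D=\frac{\langle m_0^2;m_1^2\rangle}{\langle m_0^2\rangle^2}
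=\frac{U_4}{2}-1-2U_C\;,\qquad
R_E=\frac{\langle X_0;X_1\rangle}{\langle X_0;X_0\rangle}
=\frac{C_S-C_A}{C_S+C_A}\;.
\end{equation}
The right-hand forms follow from the exchange symmetry
$\phi_0\leftrightarrow\phi_1$ and from
$m_0^4+m_1^4=(\vec m^2)^2-2m_0^2m_1^2$. Both quantities vanish for $g=0$. Note
that $R_E$ is a correlation coefficient, so $|R_E|\le1$.

\section{Qualitative picture of the RG flow}
\label{picture}
The $\epsilon$-expansion gives four fixed points \cite{Aha73}. They are the
Gaussian one, the $O(2)$ invariant one, the DI fixed point and its image under
$\mu\to-\mu$. The DI fixed point is unstable \cite{Sak}, with the exponent
\begin{equation}
y_{DI}=2y_{t,I}-3=0.17474944(58)\;,
\end{equation}
where $y_{t,I}$ is the thermal exponent of the Ising universality class
\cite{CBIsing}. Trajectories with $g<0$ are expected to end at the $O(2)$
invariant fixed point, and those with $g>0$ to run away.

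Let $y_A$ be the RG exponent of the field $h$. Its values at the four fixed
points are collected in Table \ref{fixedpoints}. All of them exceed $3/2$.

\begin{table}
\caption{\sl\label{fixedpoints}
The exponent $y_A$ and the limit $D^*$ of $D$ at the fixed points. The exponents
are from Refs.~\cite{CBIsing,HasQ}. The values of $D^*$ follow from
Eq.~(\ref{defD}) and the Binder cumulants $1.242934(10)$ for $O(2)$ and
$1.60359(4)$ for Ising that are quoted in Ref.~\cite{Has25}.}
\begin{center}
\begin{tabular}{lll}
\hline
fixed point & $y_A$ & $D^*$\\
\hline
Gaussian (tricritical) & $2$ & not needed\\
$O(2)$ invariant & $Y_2=1.76370(12)$ & $-0.378533(5)$\\
DI & $y_{t,I}=1.58737472(29)$ & $\phantom{-}0$\\
DI rotated by $\pi/4$ & $2-\eta_I\approx1.9637$ & $-0.69821(2)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Finite size study of the RG flow: exact inequalities}
\label{theory}

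\subsection{Beyond the decoupled line}
\noindent{\bf Theorem.} {\it Let $4\lambda/3<\mu<4\lambda$. For every $L$ and
every $\beta$,
\begin{align}
D&\ge\frac{g\,s_S^2}{V\,(1+gC_S)}\;,\label{boundD}\\
R_E&\ge\frac{gC_S}{2+gC_S}\;,\label{boundR}\\
C_A&\le\frac{C_S}{1+gC_S}<\frac1g\;,\label{boundC}\\
D&\ge\frac{g\,s_A^2}{V\,(1-gC_A)}\;.\label{boundA}
\end{align}}

In terms of the cubic cumulant, Eq.~(\ref{boundD}) reads
\begin{equation}
\label{boundUC}
U_C\le\frac{U_4-2}{4}-\frac{g\,s_S^2}{2V\,(1+gC_S)}\;.
\end{equation}

\subsection{Proof}
\label{proof}
We introduce an auxiliary field that makes the two components independent. The
four inequalities then express the positivity of one covariance matrix.

\emph{The auxiliary field.} Let $\zeta_x$ be independent standard Gaussian
variables that are also independent of $\vec\phi$, and put
\begin{equation}
w_x=g\,\rho_x+\sqrt g\,\zeta_x\;.
\end{equation}
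This requires $g>0$. The joint density of $\vec\phi$ and $w$ is the weight
(\ref{weight}) times $\prod_x\exp[-(w_x-g\rho_x)^2/(2g)]$. The terms in
$\rho_x^2$ cancel, and the joint density is proportional to
\begin{equation}
\exp\Big(-\sum_x\frac{w_x^2}{2g}\Big)\prod_{a=0,1}
\nu(\phi_a)\exp\Big(\sum_xw_x\phi_{x,a}^2\Big)\;.
\end{equation}
For given $w$, the two components are therefore independent and have the same
distribution.

Let $F$ be a polynomial in a one-component field. Write $F_a=F(\phi_a)$, and let
$\overline F(w)$ be the expectation of $F_a$ for given $w$. It does not depend
on $a$. For a second polynomial $G$ and a square integrable function $u(w)$,
taking the expectation at fixed $w$ first gives
\begin{equation}
\label{rules}
\langle F_0;G_1\rangle=\langle\overline F;\overline G\rangle\;,\qquad
\langle F_0;u\rangle=\langle\overline F;u\rangle\;.
\end{equation}

\emph{Three functions of $w$.} Besides $\overline F$ we consider
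\begin{equation}
W=\frac1g\sum_xw_x=S+\frac1{\sqrt g}\sum_x\zeta_x\;,\qquad
Q=W-2\overline X\;.
\end{equation}
The variables $\zeta_x$ are uncorrelated with any function of $\vec\phi$.
Together with Eq.~(\ref{rules}) and the exchange symmetry this gives
\begin{align}
\langle\overline F;\overline F\rangle&=\langle F_0;F_1\rangle\;,&
\langle W;W\rangle&=V(g^{-1}+C_S)\;,\nonumber\\
\langle\overline F;W\rangle&=\langle F_0;S\rangle\;,&
\langle\overline X;W\rangle&=\langle X_0;S\rangle=\tfrac12VC_S\;,\\
\langle\overline F;\overline X\rangle&=\langle F_0;X_1\rangle\;,&
\langle\overline X;\overline X\rangle&=\langle X_0;X_1\rangle
=\tfrac14V(C_S-C_A)\;.\nonumber
\end{align}
Since $S-2X_1=A$, it follows that
\begin{align}
\langle\overline F;Q\rangle&=\langle F_0;A\rangle\;,\nonumber\\
\langle W;Q\rangle&=V(g^{-1}+C_S)-VC_S=Vg^{-1}\;,\\
\langle Q;Q\rangle&=V(g^{-1}+C_S)-2VC_S+V(C_S-C_A)=V(g^{-1}-C_A)\;.\nonumber
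\end{align}

\emph{Positivity.} The covariance matrix of $(\overline F,W,Q)$ is thus
\begin{equation}
\label{matrix}
M=\begin{pmatrix}
\langle F_0;F_1\rangle&\langle F_0;S\rangle&\langle F_0;A\rangle\\
\langle F_0;S\rangle&V(g^{-1}+C_S)&Vg^{-1}\\
\langle F_0;A\rangle&Vg^{-1}&V(g^{-1}-C_A)
\end{pmatrix}.
\end{equation}
It is positive semidefinite, so its principal minors are non-negative. The minor
of the second and third rows gives $(1+gC_S)(1-gC_A)\ge1$, which is
Eq.~(\ref{boundC}). Inserting this into the definition of $R_E$ gives
Eq.~(\ref{boundR}). Now take $F_a=m_a^2$ and divide the other two $2\times2$
minors by $\langle m_0^2\rangle^2$. This gives Eqs.~(\ref{boundD}) and
(\ref{boundA}). $\square$

The proof does not use the geometry of the lattice. The theorem holds on any
finite graph with $V$ sites.

\subsection{Between the decoupled lines}
For $\beta\ge0$ and $0\le\mu\le4\lambda/3$ the signs are reversed:
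\begin{equation}
\label{inside}
D\le0\;,\qquad R_E\le0\;.
\end{equation}
This is a case of a known inequality \cite{KPV,Dunlop}, and we recall the
argument. Fix the moduli $r_{x,a}=|\phi_{x,a}|$. The signs then form two
independent Ising ferromagnets with couplings $\beta r_{x,a}r_{y,a}$ and
partition functions $Z_I(r_a)$. Up to factors that depend on a single variable,
the density of the moduli is
$Z_I(r_0)Z_I(r_1)\exp(g\sum_xr_{x,0}^2r_{x,1}^2)$.

By the Griffiths inequalities \cite{Ginibre}, the mixed second derivatives of
$\ln Z_I$ are non-negative, and the expectation of $m_a^2$ at fixed moduli
increases with $r_a$. For $g\le0$ the density therefore satisfies the FKG
condition \cite{FKG} in the variables $(r_0,-r_1)$. An increasing function of
$r_0$ and an increasing function of $r_1$ then have non-positive covariance,
which is Eq.~(\ref{inside}).

Hence the decoupled line separates the two branches of the flow exactly, for
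every lattice size.

\section{Finite size study of the RG flow: consequences}
\label{consequences}

\subsection{Leaving the decoupled Ising fixed point}
The bounds are exact to first order in $g$ at fixed $L$. To see this, write
Eq.~(\ref{weight}) as a product of two equal one-component weights times
$\exp(g\sum_x\phi_{x,0}^2\phi_{x,1}^2)$, and expand this last factor. For a
translation invariant $F$ we get
\begin{equation}
\langle F_0;F_1\rangle=g\sum_x\langle F;\varphi_x^2\rangle_I^2+O(g^2)
=\frac gV\langle F;X\rangle_I^2+O(g^2)\;,
\end{equation}
where $I$ refers to the one-component system. At $g=0$ both
$\langle F_0;S\rangle$ and $\langle F_0;A\rangle$ equal $\langle F;X\rangle_I$.
Hence
\begin{equation}
D=\frac{g\,s_S^2}{V}+O(g^2)=\frac{g\,s_A^2}{V}+O(g^2)\;,\qquad
R_E=\frac{gC_S}{2}+O(g^2)\;.
\end{equation}
These are the leading terms of Eqs.~(\ref{boundD}), (\ref{boundA}) and
(\ref{boundR}). At the DI fixed point $s_S^2/V$ and $C_S$ grow like
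$L^{y_{DI}}$. So the bounds reproduce the linearized flow, including its
amplitude.

The theorem also controls the flow when $gL^{y_{DI}}$ is no longer small. For
any fixed $g>0$, and along any sequence of lattice sizes and temperatures,
Eq.~(\ref{boundR}) gives
\begin{equation}
\label{runaway}
C_S\to\infty\quad\Longrightarrow\quad R_E\to1\;.
\end{equation}
If the specific heat diverges, the coupling $R_E$ runs to the largest value it
can take. The energies of the two components become perfectly correlated,
however weak their coupling is.

\subsection{Fixed points that cannot be reached}
We now use standard FSS. At a transition governed by a fixed point, $D$ tends to
$D^*$. If $y_A>3/2$, then $C_A$ diverges like $\ell^{\,2y_A-3}$, up to
logarithms. Here $\ell$ is the lattice size at criticality, or the correlation
length in the thermodynamic limit. Eqs.~(\ref{boundD}) and (\ref{boundC}) then
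give the following.

\medskip
\noindent{\bf Corollary.} {\it A fixed point that governs a continuous
transition anywhere in $4\lambda/3<\mu<4\lambda$ has
\begin{equation}
\label{corollary}
y_A\le\frac32\;,\qquad D^*\ge0\;.
\end{equation}
None of the fixed points in Table \ref{fixedpoints} satisfies these conditions.}
\medskip

Defining $y_A$ through the slope, $s_A\propto L^{y_A}$, leads to the same bound,
because Eq.~(\ref{boundA}) gives $s_A^2\le DL^3/g$.

The DI fixed point can also be excluded without reference to the field $h$. It
would require $D\to0$, $s_S\propto L^{y_{t,I}}$ and
$C_S\propto L^{2y_{t,I}-3}$. Since $y_{t,I}>3/2$, the right-hand side of
Eq.~(\ref{boundD}) would then tend to a positive constant, which is a
contradiction.

It follows that the basin of attraction of the $O(2)$ invariant fixed point lies
inside $|\mu|<4\lambda/3$. Beyond the decoupled line there is neither a
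tricritical point of Gaussian type nor a range of DI critical behavior. A direct
transition from the disordered to the magnetized phase is therefore either of
first order or belongs to a new universality class that obeys
Eq.~(\ref{corollary}). The corollary does not forbid two separate transitions
with $\phi_0\phi_1$ ordering first, as in the Ashkin-Teller model at large
four-spin coupling.

\section{First order phase transitions}
\label{FirstOrder}

\subsection{The ordered phases}
Let $Z(h)$ be the partition function of ${\cal H}+hA$. For $0<g<\mu$ and all
$L$, $\beta$ and $h$ we have
\begin{equation}
\label{domination}
Z(h)\le Z(0)\exp\Big(\frac{Vh^2}{2g}\Big)\;.
\end{equation}
To prove this, put $a_x=\phi_{x,0}^2-\phi_{x,1}^2$ and
$\tilde\nu(\varphi)=\nu(\varphi)\exp(g\sum_x\varphi_x^4)$. This weight is
integrable because $g<\mu$. Using
$\rho_x^2=2\phi_{x,0}^4+2\phi_{x,1}^4-a_x^2$ and completing the square, we get
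\begin{equation}
Z(h)\propto e^{Vh^2/(2g)}\int[D\phi]\;\tilde\nu(\phi_0)\tilde\nu(\phi_1)
\prod_x\exp\Big[-\frac g2\Big(a_x+\frac hg\Big)^2\Big]\;,
\end{equation}
with a constant of proportionality that does not depend on $h$. Write each
Gaussian factor as the average of $\exp[iz_x(a_x+h/g)]$ over a centered Gaussian
variable $z_x$ of variance $g$. The integral becomes the average of
\begin{equation}
\exp\Big(\frac{ih}{g}\sum_xz_x\Big)
\left|\int[D\varphi]\;\tilde\nu(\varphi)\exp\Big(i\sum_xz_x\varphi_x^2\Big)
\right|^2 .
\end{equation}
The first factor is a phase and the second is non-negative. The average is
therefore largest at $h=0$, which proves Eq.~(\ref{domination}).

Markov's inequality with $h=\pm ga$ now gives, for $a>0$,
\begin{equation}
\mbox{Prob}\,(|A|\ge aV)\le2\exp(-ga^2V/2)\;.
\end{equation}
A phase with $\langle\phi_{x,0}^2\rangle\ne\langle\phi_{x,1}^2\rangle$, such as
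one ordered along an axis, is thus suppressed exponentially in the volume. This
holds at every temperature, including the transition. It agrees with the
ordering along the diagonals that is used in Ref.~\cite{Has25}.

\subsection{Saturation of the bounds at coexistence}
Suppose that a disordered phase of weight $1-p$ coexists with diagonally ordered
phases of total weight $p$, where $0<p<1$. More precisely, let
$(m_0^2,m_1^2,S/V)$ converge in distribution, together with its second moments,
to the two values $(0,0,\rho_d)$ and $(b,b,\rho_o)$ with these weights. Assume
$b>0$ and $\Delta=\rho_o-\rho_d\ne0$. Then
\begin{equation}
D\to\frac{1-p}{p}\;,\qquad\frac{s_S}{V}\to(1-p)\Delta\;,\qquad
\frac{C_S}{V}\to p(1-p)\Delta^2\;.
\end{equation}
The right-hand side of Eq.~(\ref{boundD}) also tends to $(1-p)/p$, and both
sides of Eq.~(\ref{boundR}) tend to $1$. So these two bounds are attained at
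the far end of the flow as well.

At the transition point the five phases have equal weight \cite{BoKo}, so that
$p=4/5$ and $U_4\to5/4$. Both sides of Eq.~(\ref{boundUC}) then tend to $-5/16$,
the limit of $U_C$ given in Ref.~\cite{Has25}.

\subsection{Weak first order transitions}
At a critical point on the decoupled line $C_A\simeq cL^{y_{DI}}$, with a
non-universal amplitude $c$. For $g>0$, Eq.~(\ref{boundC}) shows that $C_A$ is
less than half of this value, at every $\beta$, once
\begin{equation}
L\gtrsim\Big(\frac{2}{c\,g}\Big)^{1/y_{DI}}\;.
\end{equation}
DI behavior must therefore end by this scale.

Published data show the same dependence on $g$. The five weakest transitions in
Table II of Ref.~\cite{Has25} have $g=0.7$, $0.595$, $0.505$, $0.38$ and $0.31$.
Their correlation lengths are $\xi=597$, $1384$, $3343$, $15921$ and $48246$.
This gives $g\,\xi^{y_{DI}}=2.14$, $2.11$, $2.09$, $2.06$ and $2.04$. The
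product changes by $5\%$ while $\xi$ changes by a factor of $80$.

\section{Summary and outlook}
\label{summary}
We have derived exact bounds on the flow of the phenomenological couplings $U_C$
and $R_E$ beyond the decoupled Ising line. They hold for all couplings in this
region, all temperatures and all lattice sizes. They are attained at the start
of the flow and at phase coexistence. With standard FSS they show that the flow
cannot end at any known fixed point of the theory.

What remains is to exclude an unknown fixed point with $y_A\le3/2$. This needs an
input that is specific to three dimensions. In two dimensions the Ashkin-Teller
model obeys our inequalities and yet has a line of continuous transitions
\cite{KadBrown}. The conformal bootstrap might supply this input. It gives upper
bounds on the dimension $3-y_A$ in theories with $\mathbb{D}_4$ symmetry
\cite{Stergiou}, which could be combined with our lower bound $3-y_A\ge3/2$.

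\subsection{Related results in the literature}
The runaway flow was found in perturbation theory \cite{Aha73,Rudnick} and
supported numerically in Refs.~\cite{ArZh,Has25}. The instability of the DI
fixed point to first order in $g$ is due to Sak \cite{Sak}. The mere sign
$D\ge0$ for $g\ge0$ and $\beta\ge0$ also follows from the Griffiths
inequalities. It excludes the $O(2)$ invariant fixed point, but not the DI or
the Gaussian one.

The bound $C_A\le1/g$ and Eq.~(\ref{domination}) are classical counterparts of a
result of Kubo and Kishi \cite{KuboKishi}. They showed that the spin
susceptibility of the attractive Hubbard model is at most $1/(4|U|)$. Our proof
of Eq.~(\ref{domination}) follows their use of Gaussian domination \cite{FSS76}
in an internal space. The positivity involved is of the kind used by Vafa and
Witten \cite{VafaWitten}.

The auxiliary field of Sec.~\ref{proof} is the Hubbard-Stratonovich field, and
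the step that leads to Eq.~(\ref{boundA}) is the Cram\'er-Rao inequality. A
related argument gives $\nu\ge2/d$ for quenched disorder \cite{CCFS}. To our
knowledge, the inequalities (\ref{boundD})--(\ref{boundA}) and their
consequences for the flow are new.

\appendix
\section{General number of components}
For $N$ components the coefficient $3/4$ in Eq.~(\ref{Hamiltonian}) becomes
$3/(N+2)$. Eq.~(\ref{weight}) holds with $N$ factors $\nu$, with
$\rho_x=\vec\phi_x^{\,2}$, and with
\begin{equation}
g=2\Big(\frac{3\mu}{N+2}-\lambda\Big)\;.
\end{equation}
Assume $0<g<2\mu/N$. Put $S=\sum_aX_a$, $A=X_0-X_1$ and
$C_A=N\langle A;A\rangle/(2V)$. For given $w$, all $N$ components are
independent and have the same distribution. Permutation symmetry gives
\begin{equation}
\langle\overline X;W\rangle=\frac{VC_S}{N}\;,\quad
\langle\overline X;\overline X\rangle=\frac{V(C_S-C_A)}{N^2}\;,\quad
\langle\overline F;\overline X\rangle
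=\frac{\langle F_0;S\rangle-\langle F_0;A\rangle}{N}\;.
\end{equation}
With $Q=W-N\overline X$, the covariance matrix of $(\overline F,W,Q)$ is again
Eq.~(\ref{matrix}). Hence Eqs.~(\ref{boundD}), (\ref{boundC}), (\ref{boundA})
and (\ref{corollary}) hold for every $N\ge2$, where now
\begin{equation}
D=\frac{\langle m_0^2;m_1^2\rangle}{\langle m_0^2\rangle^2}
=\frac{N}{N+2}U_4-1-\frac{N}{N-1}U_C\;.
\end{equation}
For $N=3$, the $O(3)$ invariant and the cubic fixed point both have
$y_A\approx1.8$ \cite{RongSu}. Neither can be reached from $g>0$.

\section{The Ashkin-Teller model}
On a bond $b=\langle xy\rangle$ let $e_{b,0}=\sigma_x\sigma_y$ and
$e_{b,1}=\tau_x\tau_y$, where $\sigma_x,\tau_x=\pm1$. Since $e_{b,a}^2=1$, the
Boltzmann weight is
\begin{equation}
\exp\sum_b\left[K_2(e_{b,0}+e_{b,1})+K_4e_{b,0}e_{b,1}\right]
\propto\exp\sum_b\Big[K_2(e_{b,0}+e_{b,1})
+\frac{K_4}{2}(e_{b,0}+e_{b,1})^2\Big]\;.
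\end{equation}
This has the form of Eq.~(\ref{weight}), with bonds in place of sites and
$g=K_4$. For every $K_4>0$ the proof of the theorem applies unchanged, with
$X_a=\sum_be_{b,a}$ and with $V$ the number of bonds. The slope $s_S$ is now the
logarithmic derivative of the magnetic susceptibility with respect to $K_2$.

In three dimensions the corollary excludes DI, $O(2)$ and Gaussian tricritical
behavior at the direct transition for all $K_4>0$. In $d$ dimensions the bound
reads $y_A\le d/2$. On the critical line of the two-dimensional model, $y_A$
tends to $1$ as $K_4\to0^+$ \cite{KadBrown}. So the value $d/2$ cannot be lowered
by an argument that is valid in all dimensions.

\end{document}
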